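\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\lo}{\mathfrak o}
\newcommand{\bP}{\mathbf P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Explicit twists for triangular and non-triangular\\ quantum deformations of Poincar\'e superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one formula which quantizes every classical $r$-matrix without Lorentz--Lorentz part of a Poincar\'e superalgebra, for any dimension $D\ge4$ and any number of supersymmetries. The $r$-matrix may satisfy the non-homogeneous Yang--Baxter equation. The twist is the product of a phase, a Gaussian in the supercharges and a momentum-dependent Lorentz transformation. It obeys the cocycle equation up to an invariant coassociator, so the twisted coproduct is coassociative. This yields $\kappa$-Poincar\'e superalgebras in all these dimensions, including $D=10$ and $D=11$. For $D=4$ we quantize every $r$-matrix with real bosonic part, including the non-triangular case left open by Borowiec, Lukierski and Tolstoy.
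\end{abstract}

\section{Introduction}

Explicit quantum deformations of relativistic supersymmetry have come from two constructions.

(i) {\it Twisting.} Zakrzewski \cite{Z} wrote an $r$-matrix of the Poincar\'e algebra as $a+b+c$, where the three terms contain zero, one and two Lorentz generators, and reduced the Yang--Baxter equation to $[[r,r]]=t\Omega$. For $D=4$ he listed all solutions with $c\ne0$ or $t=0$. Tolstoy \cite{T} constructed twists for triangular ($t=0$) entries of this list. Borowiec, Lukierski and Tolstoy \cite{BLT} added supercharges to entries with $c\neq0$ and quantized the triangular superextensions by super-Abelian and super-Jordanian twists. Further superextensions appear in \cite{BLT04,BLMT,BLT15}, and twists of this kind have recently been used in superspace gauge theory \cite{CvT}.

(ii) {\it Contraction.} The $D=4$, $N=1$ $\kappa$-Poincar\'e superalgebra, which has $t\neq0$, was obtained as a limit of $U_q(\mathfrak{osp}(1|4))$ \cite{LNS,KLMS}. This method starts from an anti-de Sitter superalgebra, and there is none above $D=7$ \cite{N}.

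Two problems raised in \cite{BLT} are the quantization of the sixth, non-triangular, superextension and the treatment of the class $c=0$, which contains the twisted $\kappa$-deformations. General theorems \cite{EK,G,EH} guarantee that quantizations exist, but express them through a Drinfeld associator. For the bosonic $\kappa$-Poincar\'e algebra in $D=3,4$, Young and Zegers \cite{YZ1,YZ2} proved the existence of a twist in the quasi-Hopf sense of \cite{D}. It was shown in \cite{BLP} that no such twist exists in one particular classical basis. Our basis is a different one, in which the momenta are geodesic coordinates.

In this paper we construct a twist for every solution with $c=0$, for all $t$, all $D\ge4$ and all $N$ (Theorem \ref{main}). No classification is used. We then obtain the $\kappa$-Poincar\'e superalgebras in every such dimension (Corollary \ref{kappa}) and quantize all $D=4$ $r$-matrices with real bosonic part (Theorem \ref{four}).

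Two ingredients are borrowed. The description of deformed momenta by a group acting on a space of constant curvature is familiar from the bicrossproduct approach to the $\kappa$-deformation \cite{MR,KG}. The quadratic form that we use for the supercharges is Kashiwara's form from the theory of the Maslov index \cite{LV}; the use of isometries to express its cocycle property follows Thomas \cite{Th}.

\section{Momentum-dependent supertwists -- general construction}

\noindent{\it a) Poincar\'e superalgebras and their $r$-matrices.}
Let $V$ be a complex vector space of dimension $D\ge4$ with a nondegenerate scalar product and an orthonormal basis $e_\mu$. The algebra $\lo=\lo(V)$ is spanned by the operators
\[
m(p,q):\ v\mapsto 4(q\cdot v)\,p-4(p\cdot v)\,q .
\]
Let $S\ne0$ be a finite-dimensional $\lo$-module with equivariant linear maps $p\mapsto\hat p$ and $p\mapsto\check p$, where $\hat p:S\to S^*$ and $\check p:S^*\to S$ are symmetric and
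\begin{equation}\label{cl}
\check p\,\hat p=p^2,\qquad m(p,q)|_S=\check p\,\hat q-\check q\,\hat p .
\end{equation}
Put $\bP=\sum e_\mu P_\mu$. The superalgebra $\g=\lo\oplus S\oplus V$ has, besides those of $\lo$, the nonzero brackets
\[
[X,v\cdot\bP]=(Xv)\cdot\bP,\qquad [X,Q(\varepsilon)]=Q(X\varepsilon),\qquad
\{Q(\varepsilon),Q(\varepsilon')\}=\langle\hat\bP\varepsilon,\varepsilon'\rangle .
\]
Relations (\ref{cl}) are the Clifford relations. They cover the complexifications of all $N$-extended Poincar\'e superalgebras without central charges, chiral or not.

With $x\wedge y=x\otimes y-y\otimes x$ for even $x,y$, an even element of $\bigwedge^2\g$ has the form
\[
r=a+b+c+s=\sum a(e_\mu,e_\nu)P_\mu\otimes P_\nu+\sum P_\mu\wedge b(e_\mu)+c+\sum s^{\alpha\beta}Q_\alpha\otimes Q_\beta .
\]
Here $a$ is a skew form, $b:V\to\lo$ is linear, $c\in\bigwedge^2\lo$, and $s:S^*\to S$ is symmetric. We call $r$ an {\it $r$-matrix} if $[[r,r]]=[r^{12},r^{13}+r^{23}]+[r^{13},r^{23}]$ is $\g$-invariant. Write $[p,q]_b=b(p)q-b(q)p$.

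\begin{lemma}\label{ybe}
The even invariants in $\bigwedge^3\g$ are the multiples of one element $\Omega$. With a suitable normalization of $\Omega$, the equation $[[r,r]]=t\Omega$ implies that $a+b+c$ is an $r$-matrix of the Poincar\'e algebra, that the support of $c$ annihilates $s$, and that
\begin{equation}\label{R2}
b(p)s+s\,b(p)^T-s\,\hat p\,s=t\,\check p .
\end{equation}
For $c=0$ the equation is equivalent to (\ref{R2}) together with
\begin{gather}
[b(p),b(q)]-b([p,q]_b)=t\,m(p,q),\label{R1}\\
a([p,q]_b,u)+a([q,u]_b,p)+a([u,p]_b,q)=0.\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
We read a tensor factor $V$ as a linear function of a momentum. The purely bosonic part of an invariant is Poincar\'e invariant. By \cite[Sect.~3]{Z}, for $D\ge4$ such invariants form a line in $V\wedge V\wedge\lo$, with $V\otimes V\otimes\lo$ component $t\,m(p,q)$. Translation invariance forces the $\lo\otimes S\otimes S$ component to vanish. Let $n(p)$ be the $V\otimes S\otimes S$ component. Invariance under the supercharges reads
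\[
t\,m(p,q)|_S=n(p)\hat q-n(q)\hat p ,
\]
and $n(p)=t\check p$ is an equivariant solution. The difference of two solutions satisfies $n_\mu=n_\nu\hat e_\mu\check e_\nu$, where $n_\mu=n(e_\mu)$. Thus $n_1=n_3\hat e_2\check e_3\hat e_1\check e_2=-n_3\hat e_1\check e_3=-n_1$, and likewise every $n_\mu$ vanishes. This defines $\Omega$.

The bosonic part of $[[r,r]]$ does not involve $s$. For $c=\sum c^{ij}X_i\otimes X_j$, the $\lo\otimes S\otimes S$ component is $\sum c^{ij}X_i\otimes(X_j\cdot s)$. The $V\otimes S\otimes S$ component is the left side of (\ref{R2}), whose three terms come from $[r^{12},r^{23}]$, $[r^{13},r^{23}]$ and $[r^{12},r^{13}]$. For $c=0$ only two more components remain, up to permutations. Using $[X,\bP]=-X\bP$, the $V\otimes V\otimes\lo$ component is the left side of (\ref{R1}), and the $V\otimes V\otimes V$ component is minus the left side of (\ref{R3}).
\end{proof}

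\noindent{\it b) A group of operators.}
Let $U=U(\g)$, with its undeformed coproduct $\Delta$ and counit $\epsilon$. We work in $U^{\otimes n}[[\xi]]$. Unless $\xi$ is displayed, the rescaling $\bP\to\xi\bP$, $Q\to\xi^{1/2}Q$ is understood. Write $\bP=(\bP_1,\dots,\bP_n)$ for the momenta of the $n$ factors. The word {\it regular} will mean ``given by a power series in $\bP$''. The supercharges $Q(w)$, $w\in S^n$, have anticommutators given by
\[
B(\bP)=\mathrm{diag}(\hat\bP_1,\dots,\hat\bP_n).
\]
Let $W(p_1,\dots,p_n)=\{w\in S^n:\sum\hat p_iw_i=0\}$. For generic momenta this is the $B(p)$-orthogonal complement of the diagonal of $S^n$.

Let $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ with $\Lambda_i=\exp X_i(\bP)$, where the $X_i$ are regular $\lo$-valued functions vanishing at $0$. It acts on $V^n$ and $S^n$ componentwise. For $O(\bP)\in\mathrm{End}\,S^n$, call the pair $(\Lambda,O)$ {\it admissible} if
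\begin{equation}\label{adm}
O^TB(\bP)\,O=B(\Lambda\bP),\qquad O=\Lambda^{-1}+(\text{regular})\cdot B(\Lambda\bP).
\end{equation}
Then $O\Lambda$ preserves $B=B(\bP)$ and equals $1+YB$ with $Y$ regular. Hence
\[
A=\log(O\Lambda)\,B^{-1}=\sum_{k\ge1}\tfrac1k(-YB)^{k-1}Y
\]
is regular and skew. Define
\begin{equation}\label{G}
G(\Lambda,O)=\exp\Bigl(\tfrac12\sum A^{IJ}Q_IQ_J\Bigr)\,
\Bigl(\det\frac{\partial(\Lambda\bP)}{\partial\bP}\Bigr)^{1/2}
:\!\exp\Bigl(-\sum_iX_i(\bP)^{(i)}\Bigr)\!: .
\end{equation}
The superscript $(i)$ places the Lorentz generators in the $i$-th factor. The colons mean that all momenta stand to the left of all Lorentz generators.

\begin{lemma}\label{group}
The elements $G=G(\Lambda,O)$ form a group. They satisfy $Gf(\bP)=f(\Lambda\bP)G$, $GQ(w)=Q(Ow)G$ and
\begin{equation}\label{prod}
G(\Lambda,O)\,G(\Lambda',O')=G\bigl(\Lambda'(\Lambda\bP)\Lambda(\bP),\ O(\bP)O'(\Lambda\bP)\bigr).
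\end{equation}
For $n=2$ one has $(\Delta\otimes\id)G(\Lambda,O)=G((\Lambda_1,\Lambda_1,\Lambda_2),\tilde O)$, where $\Lambda,O$ are evaluated at $(\bP_1+\bP_2,\bP_3)$ and, with $\delta(w,w')=(w,w,w')$,
\begin{equation}\label{cop}
\tilde O\,\delta=\delta\,O,\qquad \tilde O=\Lambda_1^{-1}\ \text{ on }\ W(\Lambda_1\bP_1,\Lambda_1\bP_2)\oplus0 .
\end{equation}
The analogous statement holds for $\id\otimes\Delta$.
\end{lemma}

\begin{proof}
Write $G=\Gamma(A)L(\Lambda)$, where $\Gamma(A)$ is the Gaussian. For constant $X$ we have $e^{-X}f(\bP)=f(e^X\bP)e^{-X}$ and $e^{-X}Q(w)=Q(e^{-X}w)e^{-X}$. These identities survive the substitution $X=X(\bP)$ with momenta on the left. With the chain rule for the determinant they give $L(\Lambda)L(\Lambda')=L(\Lambda'(\Lambda\bP)\Lambda(\bP))$.

Next, $[\frac12\sum A^{IJ}Q_IQ_J,Q(w)]=Q(ABw)$, and the commutator of two such quadratic elements corresponds to $ABA'-A'BA$. So the Gaussians form a group, normalized by the $L(\Lambda)$. Since $\det B\neq0$, a Gaussian is determined by its action $e^{AB}$ on the supercharges. This proves the first assertions.

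Finally, $\Delta\otimes\id$ replaces $A$ by $\tilde A=\delta A\delta^T$. If $\tilde B$ is the form on $S^3$, then $\delta^T\tilde B\delta=B$. Thus $e^{\tilde A\tilde B}\delta=\delta e^{AB}$, and $e^{\tilde A\tilde B}=1$ on $\ker\delta^T\tilde B$. This gives (\ref{cop}). The determinants agree because in the coordinates $(\bP_1+\bP_2,\bP_3,\bP_1)$ the new Jacobian matrix is block triangular, with additional block $\Lambda_1$ of determinant one.
\end{proof}

\noindent{\it c) Momentum space and its triangles.}
From now on in this section $c=0$ and $[[r,r]]=t\Omega$. All groups are local complex Lie groups and all series converge near zero, so identities may be checked at small generic momenta.

Give $S\oplus S^*$ the symplectic form $\omega((\varepsilon,\theta),(\varepsilon',\theta'))=\langle\theta',\varepsilon\rangle-\langle\theta,\varepsilon'\rangle$, and put
\[
\Pi(p)=\begin{pmatrix}0&-t\check p\\ \hat p&0\end{pmatrix},\qquad
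E(p)=e^{\Pi(p)}=C+\sigma\,\Pi(p),\qquad
C=\cos\sqrt{tp^2},\quad\sigma=\frac{\sin\sqrt{tp^2}}{\sqrt{tp^2}} .
\]
Since $[\Pi(p),\Pi(q)]=-t\,m(p,q)$, the space $\lo\oplus\Pi(V)$ is the Lie algebra of a group $\cD$ of symplectic transformations. Let $H\subset\cD$ correspond to $\lo$. Then $\Sigma=\cD/H$ is a space of constant curvature with base point $o$ and geodesics $\lambda\mapsto gE(\lambda p)o$. These objects depend only on $t$.

Equation (\ref{R1}) says that the elements $\Pi(p)+b(p)$ form a subalgebra, isomorphic to $(V,[\ ,\ ]_b)$. Equation (\ref{R2}) says that they preserve the Lagrangian subspace
\[
\mathcal N=\{(s\theta,\theta):\theta\in S^*\}.
\]
The corresponding group $K$ acts simply transitively near $o$. Its elements can therefore be written uniquely as
\begin{equation}\label{k}
k(p)=E(p)\,\eta(p),\qquad \eta(p)=1+b(p)+O(p^2)\in H .
\end{equation}
To compute $\eta$, one equates the first column of $\exp(\Pi(y)+b(y))$ with $(C\eta,\sigma\hat p\eta)$ and inverts the series $p=y+\cdots$. We set
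\[
k(p\oplus q)=k(p)k(q),\qquad Z(p)=C-\sigma\,s\,\hat p\in\mathrm{End}\,S .
\]

Computations involving only two vectors $u_1,u_2$ can be done commutatively. Let $R$ be the ring of convergent series in $z_1,z_2,\bar z_1,\bar z_2$; it is a unique factorization domain. The bar denotes the $\mathbb C$-linear involution exchanging $z_i$ and $\bar z_i$. Let $R_k$ be the part of charge $k$, where $z_i$ has charge $1$ and $\bar z_i$ has charge $-1$. Let $\cI$ be the ring of series in
\[
u_1^2=z_1\bar z_1,\qquad u_2^2=z_2\bar z_2,\qquad u_1\cdot u_2=\tfrac12(\bar z_1z_2+\bar z_2z_1).
\]
Then $R_0=\cI\oplus\cI(\bar z_1z_2-\bar z_2z_1)$ and $R_1=\cI z_1\oplus\cI z_2$.

Substitute $z_i\to\hat u_i$, $\bar z_i\to\check u_i$, writing the two kinds of factors alternately. This is well defined and respects products, because $\hat u_i\check u_j\hat u_k=\hat u_k\check u_j\hat u_i$ for indices in $\{1,2\}$, and likewise with the accents exchanged. Thus $R_0$ acts on $S$, and on $S^*$ by the transposed operators. An element $z\in R_1$ represents $\hat p$ for a vector $p$ in the span of $u_1,u_2$, and then $\bar z$ represents $\check p$. Call $\ell\in R_0$ a {\it rotation} if $\ell(0)=1$ and $\ell\bar\ell=1$. It is the action on $S$ of an element $\exp(f\,m(u_1,u_2))\in H$, $f\in\cI$, which we also denote by $\ell$. On vectors it acts by $z\mapsto\ell^{-2}z$.

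Let $C_i,\sigma_i$ be the values at $u_i$. Multiplying matrices gives
\[
E(u_1)E(u_2)=\begin{pmatrix}\alpha&-t\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad
\alpha=C_1C_2-t\sigma_1\sigma_2\bar z_1z_2,\quad \beta=\sigma_1C_2z_1+C_1\sigma_2z_2,
\]
with $\alpha\bar\alpha+t\beta\bar\beta=1$. Determine $u_3^2\in\cI$ from $\sigma_3^2u_3^2=\beta\bar\beta$, so that $C_3^2=\alpha\bar\alpha$. Then
\begin{equation}\label{tri}
E(u_1)E(u_2)=E(u_3)\,\rho,\qquad \rho=\alpha/C_3,\qquad z_3=\beta/(\sigma_3\rho),
\end{equation}
where $\rho$ is a rotation and $z_3$ represents $u_3$. The next lemma replaces this curved triangle by a flat one with the same side lengths.

\begin{lemma}\label{flat}
Put $d=\frac12(u_3^2-u_1^2-u_2^2)$. With the branches fixed by $\mu(0)=\ell_i(0)=1$, the formulas
\begin{equation}\label{ell}
\mu=\frac{d+\sqrt{d^2-u_1^2u_2^2}}{\bar z_1z_2},\qquad
\ell_1^{-2}=\frac{z_3}{z_1+\mu z_2},\qquad \ell_2^{-2}=\mu\,\ell_1^{-2}
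\end{equation}
define rotations $\ell_1,\ell_2$ with $\ell_1u_1+\ell_2u_2=u_3$. Moreover, the elements
\begin{equation}\label{chi}
\chi_1=\frac{\ell_2}{\ell_1}\Bigl(\frac{\sigma_2}{\sigma_1\sigma_3\rho}\Bigr)^{1/2},\qquad
\chi_2=\frac{\ell_1}{\ell_2}\Bigl(\frac{\sigma_1}{\sigma_2\sigma_3\rho}\Bigr)^{1/2}
\end{equation}
satisfy, in $R$,
\begin{equation}\label{cong}
\chi_1\equiv1,\quad\chi_2\equiv\rho^{-1}\pmod{z_3},\qquad\quad\chi_i\equiv\ell_i^{-1}\pmod{z_i}\quad(i=1,2).
\end{equation}
\end{lemma}

\begin{proof}
For proportional $u_1,u_2$ we have $u_3=u_1+u_2$, so $d^2-u_1^2u_2^2=0$. Hence this series is divisible in $\cI$ by the irreducible element
\[
(u_1\cdot u_2)^2-u_1^2u_2^2=\tfrac14(\bar z_1z_2-\bar z_2z_1)^2 .
\]
Since $d=u_1\cdot u_2+O(u^4)$, the quotient is $\nu^2$ with $\nu\in\cI$, $\nu(0)=1$. The element $\zeta=d+\frac\nu2(\bar z_1z_2-\bar z_2z_1)$ has lowest term $\bar z_1z_2$ and satisfies $\zeta\bar\zeta=z_1\bar z_1z_2\bar z_2$. By unique factorization $\zeta=\mu\bar z_1z_2$, with $\mu$ a rotation.

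It follows that $(z_1+\mu z_2)(\bar z_1+\bar\mu\bar z_2)=z_3\bar z_3$. All four factors have nonzero linear terms and are therefore prime. Comparing these terms shows that $z_3/(z_1+\mu z_2)$ is a rotation. So $\ell_1,\ell_2$ are rotations and
\begin{equation}\label{sum}
\ell_1^{-2}z_1+\ell_2^{-2}z_2=z_3 .
\end{equation}

Modulo $z_3$ we have $C_3\equiv\sigma_3\equiv1$. The identity $C_1\beta-\sigma_1z_1\alpha=\sigma_2z_2$ then gives $\rho\sigma_1z_1\equiv-\sigma_2z_2$. With (\ref{sum}) this yields $\rho\sigma_1\ell_1^2\equiv\sigma_2\ell_2^2$. Modulo $z_1$ we have $C_1\equiv\sigma_1\equiv1$, $\sigma_3\rho z_3\equiv\sigma_2z_2$ and $z_3\equiv\ell_2^{-2}z_2$, whence $\sigma_3\rho\equiv\sigma_2\ell_2^2$. In the same way $\sigma_3\rho\equiv\sigma_1\ell_1^2$ modulo $z_2$. These relations give the squares of the congruences (\ref{cong}). That suffices, because all terms have constant term one.
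\end{proof}

\noindent{\it d) The twist.}
Put $\eta_1=\eta(\bP_1)$, $u_1=\bP_1$ and $u_2=\eta_1\bP_2$. By (\ref{k}) and (\ref{tri}), $u_3=\bP_1\oplus\bP_2$. Let $Z_1,Z_2,Z_3$ be the values of $Z$ at $\bP_1,\bP_2,u_3$. Define
\begin{equation}\label{Lam}
\Lambda=(\ell_1,\ \ell_2\eta_1),\qquad p_i=\Lambda_i\bP_i,\qquad\text{so that}\quad p_1+p_2=u_3 .
\end{equation}
For $w=(w_1,w_2)\in S^2$ put $\varepsilon=\hat u_3^{-1}(\hat p_1w_1+\hat p_2w_2)$ and
\begin{equation}\label{O}
\begin{aligned}
(Ow)_1&=\sigma_1^{1/2}Z_1^{-1/2}\bigl[\sigma_3^{-1/2}Z_3^{1/2}\varepsilon+\chi_1(w_1-\varepsilon)\bigr],\\
(Ow)_2&=\sigma_2^{1/2}Z_2^{1/2}\eta_1^{-1}\bigl[\sigma_3^{-1/2}\rho^{-1}Z_3^{-1/2}\varepsilon+\chi_2(w_2-\varepsilon)\bigr].
\end{aligned}
\end{equation}
By (\ref{R3}), $a$ defines a closed $K$-invariant two-form on $\Sigma$. Let $\varphi(\bP_1,\bP_2)$ be its integral over the geodesic triangle with vertices $o$, $k(\bP_1)o$, $k(\bP_1)k(\bP_2)o$. The twist is
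\begin{equation}\label{F}
F_r=\exp\bigl(-\xi^{-1}\varphi(\xi\bP_1,\xi\bP_2)\bigr)\,G(\Lambda,O).
\end{equation}

For the reality statement below, suppose that $V$, $S$ and $p\mapsto\hat p$ are defined over $\mathbb R$. Let $*$ be the antilinear anti-automorphism of $U^{\otimes n}[[\xi]]$ which fixes $\xi$ and the real momenta and supercharges of each factor, and changes the sign of the real Lorentz generators.

\begin{theorem}\label{main}
Let $r=a+b+s$ satisfy $[[r,r]]=t\Omega$. The pair (\ref{Lam}), (\ref{O}) is admissible, and $F=F_r\in U^{\otimes2}[[\xi]]$ has the following properties.

{\rm(i)} $F=1+O(\xi)$, $\ (\epsilon\otimes\id)F=(\id\otimes\epsilon)F=1$ and $F^{21}-F=\xi r+O(\xi^2)$.

{\rm(ii)} One has
\begin{equation}\label{coc}
F^{12}\,(\Delta\otimes\id)(F)=F^{23}\,(\id\otimes\Delta)(F)\;\Phi_t ,
\end{equation}
where $\Phi_t$ is $\g$-invariant, depends on $r$ only through $t$, and $\Phi_0=1$.

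{\rm(iii)} If $r^*=-r$, then $F^*=F^{-1}$.
\end{theorem}

Since $\Phi_t$ is invariant, $\Delta_F=F\Delta F^{-1}$ is coassociative. A formal bialgebra deformation of a Hopf superalgebra has an antipode. Thus $(U[[\xi]],\Delta_F)$ is a Hopf superalgebra quantizing $r$, and in case (iii) a Hopf $*$-superalgebra. For $t\ne0$ the factor $\Phi_t$ cannot be removed, because the strict cocycle equation implies $[[r,r]]=0$.

\begin{proof}
{\it Step 1: the pole in (\ref{O}) cancels.}
Write $\sim$ for equality up to terms $Y_1\hat p_1w_1+Y_2\hat p_2w_2$ with regular $Y_i$. In particular $\hat u_3\varepsilon\sim0$. Since $p^2=\check p\hat p$, each of $\sigma^{\pm1/2}$ and $Z^{\pm1/2}$ has the form $1+(\text{regular})\,\hat p$. By (\ref{cong}), $1-\chi_1$ and $\rho^{-1}-\chi_2$ have the form $(\text{regular})\,\hat u_3$. So the terms with $\varepsilon$ in each square bracket of (\ref{O}) have sum $\sim0$.

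The $i$-th bracket is therefore $\sim\chi_iw_i$, which is $\sim\ell_i^{-1}w_i$ by (\ref{cong}). Finally $\hat\bP_i\Lambda_i^{-1}=\Lambda_i^T\hat p_i$, so the prefactors $\sigma_i^{1/2}Z_i^{\mp1/2}$ may be dropped. We get $(Ow)_i\sim\Lambda_i^{-1}w_i$, which is the second condition in (\ref{adm}).

\smallskip
{\it Step 2: $O$ is an isometry.}
To $x=go\in\Sigma$ attach the Lagrangian subspace $L_x=gS$, which is complementary to $\mathcal N$. For points $x_0,\dots,x_n$, consider on $\bigoplus L_{x_i}$ the quadratic form and subspaces
\[
\mathsf q(v)=-\sum_{i<j}\omega(v_i,v_j),\qquad
\cE_{0\dots n}=\Bigl\{\sum v_i\in\mathcal N\Bigr\},\qquad
\cW_{0\dots n}=\Bigl\{\sum v_i=0\Bigr\}.
\]
The spaces belonging to a subset of the points are embedded by adding zeros. Note that $\cW$ does not involve $\mathcal N$.

Since each $L_{x_i}$ is complementary to $\mathcal N$, we have $\cE_{0\dots n}=\cE_{01}\oplus\dots\oplus\cE_{n-1,n}$. Moreover $\cE_{01}\perp\cE_{12}$ and $\cW_{012}\perp\cE_{02}$. Indeed, the polar form of $\mathsf q$ on these two pairs is, respectively,
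\[
-\tfrac12\,\omega(v_0+v_1,\,v_1'+v_2'),\qquad
-\tfrac12\bigl[\omega(v_0+v_1,\,v_2')+\omega(v_0',\,v_1+v_2)\bigr].
\]
The first vanishes because $\mathcal N$ is Lagrangian, the second because $L_{x_2}$ and $L_{x_0}$ are.

For an edge $x_i=ko$, $x_j=k\,k(p)o$ with $k\in K$, define
\[
\iota_{ij}(\varepsilon)=\sigma^{-1/2}\bigl(kZ^{1/2}\varepsilon,\ -kE(p)Z^{-1/2}\varepsilon\bigr)\in L_{x_i}\oplus L_{x_j},
\]
with $\sigma,Z$ evaluated at $p$. The sum of the two components is $k(s\theta,\theta)\in\mathcal N$, where $\theta=-\sigma^{1/2}\hat pZ^{-1/2}\varepsilon$. Since $\hat pZ=Z^T\hat p$, we get $\mathsf q(\iota_{ij}\varepsilon)=\langle\hat p\varepsilon,\varepsilon\rangle$. Thus $\iota_{ij}:(S,\hat p)\to\cE_{ij}$ is an isometric isomorphism. It commutes with translations by $K$.

Next take any triangle and any $g\in\cD$ with $x_0=go$. Define $u_1,u_2$ by $x_1=gE(u_1)o$ and $x_2=gE(u_1)E(u_2)o$, and put $p_i=\ell_iu_i$. For $w\in W(p_1,p_2)$ set
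\[
j_g(w)=(v_0,\,-v_0-v_2,\,v_2),\qquad v_0=g\chi_1w_1,\quad v_2=-gE(u_1)E(u_2)\chi_2w_2 .
\]
By (\ref{chi}), $\sigma_1\chi_1\ell_1^2=\sigma_2\chi_2\ell_2^2=:\chi$. The $S^*$-component of $(gE(u_1))^{-1}(v_0+v_2)$ is therefore $-\chi^T(\hat p_1w_1+\hat p_2w_2)=0$. Hence $v_0+v_2\in L_{x_1}$ and $j_g(w)\in\cW_{012}$. Also $\beta\chi_1\chi_2=z_3$, so
\[
\mathsf q(j_gw)=\omega(v_0,v_2)=-\langle\hat u_3w_2,w_1\rangle=\langle\hat p_1w_1,w_1\rangle+\langle\hat p_2w_2,w_2\rangle .
\]

For the triangle $o$, $k(\bP_1)o$, $k(\bP_1)k(\bP_2)o$, formula (\ref{O}) says exactly that
\begin{equation}\label{key}
(\iota_{01}\oplus\iota_{12})\,Ow=\iota_{02}(\varepsilon)+j_1(w_1-\varepsilon,\,w_2-\varepsilon).
\end{equation}
To see this, use (\ref{tri}) to compare the components $v_0$ and $v_2$, which determine an element of $\cE_{012}$. The decomposition $w=(\varepsilon,\varepsilon)+(w_1-\varepsilon,w_2-\varepsilon)$ is orthogonal, and so are the sums on both sides of (\ref{key}). This proves the first condition in (\ref{adm}).

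\smallskip
{\it Step 3: equation (\ref{coc}) for $G=G(\Lambda,O)$.}
A {\it frame} of an edge $(x,y)$ is an element $g\in\cD$ with $x=go$. It assigns to the edge a momentum $p$ by $y=gE(p)o$. Given a triangle and a frame $g$ of its edge $02$, we {\it flatten} it as follows. We give the edges $01$ and $12$ the frames $g\ell_1^{-1}$ and $gE(u_1)\ell_2^{-1}$, in which their momenta are $p_1,p_2$, and we record the map $j_g$.

Flattening depends only on $t$ and commutes with the left action of $\cD$. If $g$ is replaced by $g\lambda^{-1}$ with $\lambda\in H$, both new frames are multiplied on the right by $\lambda^{-1}$, and $j_{g\lambda^{-1}}=j_g\lambda^{-1}$.

Now take a quadrilateral $x_0=o,x_1,x_2,x_3$ and a diagonal $\partial\in\{02,13\}$. Give the edge $03$ the frame $1$. Flatten the triangle containing this edge, and then the other triangle, using the frame just obtained on the diagonal. This produces frames $g^\partial_i$ and momenta $p_i^\partial$ on the three remaining sides. The sum of the $p_i^\partial$ is the momentum of the edge $03$. Generically
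\[
W(p_1,p_2,p_3)=W(p_1,p_2)\oplus W(p_1+p_2,p_3)=W(p_2,p_3)\oplus W(p_1,p_2+p_3),
\]
so the two maps $j$ add up to a map $j^\partial:W(p^\partial)\to\cW_{0123}$.

Write $x_i=k_1\cdots k_io$ with $k_i=k(\bP_i)$. Let $(\Lambda^{02},O^{02})$ and $(\Lambda^{13},O^{13})$ be the pairs of $G^{12}(\Delta\otimes\id)G$ and $G^{23}(\id\otimes\Delta)G$. We claim that
\begin{equation}\label{quad}
\Lambda_i^\partial=(g_i^\partial)^{-1}k_1\cdots k_{i-1},\qquad
(\iota_{01}\oplus\iota_{12}\oplus\iota_{23})\,O^\partial=\iota_{03}\oplus j^\partial ,
\end{equation}
where $\iota_{03}$ acts on the diagonal of $S^3$.

For a single triangle the corresponding statements are (\ref{Lam}) and (\ref{key}). Let $\partial=02$. By (\ref{prod}), the pair of $(\Delta\otimes\id)G$ is evaluated at $(\bP_1\oplus\bP_2,\bP_3)$. It therefore flattens the triangle $023$, and gives the edge $02$ a frame $\lambda^{-1}$, where $\lambda=\Lambda_1(\bP_1\oplus\bP_2,\bP_3)$. The factor $G^{12}$ flattens $012$ from the frame $1$. By Lemma \ref{group}, in the product the first two components of its $\Lambda$ are multiplied by $\lambda$, and $j_1$ is replaced by $j_1\lambda^{-1}=j_{\lambda^{-1}}$. This is the flattening of $012$ from the frame $\lambda^{-1}$.

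On vectors $(w,w,w')$, equation (\ref{key}) for $012$ turns $\iota_{01}\oplus\iota_{12}\oplus\iota_{23}$ into $\iota_{02}\oplus\iota_{23}$. Equation (\ref{key}) for $023$ then gives $\iota_{03}$ and the map $j$ of that triangle. This proves (\ref{quad}) for $\partial=02$. The case $\partial=13$ is the same, except that the triangle $123$ is first translated to $o$ by $k_1^{-1}$. This translation commutes with $\iota$ and with flattening.

By (\ref{quad}), $j^\partial$ is injective and its image is complementary to $\cE_{03}$ in $\cE_{0123}$. Generically $\cE_{03}\cap\cW_{0123}=0$, so $j^\partial$ is bijective. By (\ref{prod}) and (\ref{quad}), the element $\Phi$ defined by (\ref{coc}) corresponds to the pair
\begin{equation}\label{Phi}
\Lambda^\Phi_i(p^{13})=(g_i^{02})^{-1}g_i^{13},\qquad
O^\Phi(p^{13})=\id_{\rm diagonal}\oplus(j^{13})^{-1}j^{02}.
\end{equation}
The momenta $p^{13}$ are local coordinates on the space of quadrilaterals with $x_0=o$, and their definition involves only $t$. Neither $K$ nor $\mathcal N$ occurs in (\ref{Phi}), so $\Phi=\Phi_t$ depends only on $t$.

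The pair (\ref{Phi}) preserves the total momentum, fixes the diagonal of $S^3$, and is $H$-equivariant. Hence $\Phi_t$ commutes with the total momenta, supercharges and Lorentz generators. For $t=0$ we may compute it from $r=0$. Then $G=1$, so $\Phi_0=1$.

\smallskip
{\it Step 4: the phase.}
Conjugation by $G$ sends $\Delta f(\bP)$ to $f(\bP_1\oplus\bP_2)$. Stokes' theorem and $K$-invariance give
\[
\varphi(\bP_1,\bP_2)+\varphi(\bP_1\oplus\bP_2,\bP_3)=\varphi(\bP_2,\bP_3)+\varphi(\bP_1,\bP_2\oplus\bP_3).
\]
So the phase multiplies both sides of (\ref{coc}) on the left by the same function. This completes (ii).

\smallskip
{\it Step 5: normalization and reality.}
At $\bP_1=0$ we have $\varphi=0$, $\Lambda_2=1$ and $(O(\varepsilon,\varepsilon))_2=\varepsilon$. There the last expression equals $\exp(A_{22}\hat\bP_2)\varepsilon$, so $A_{22}=0$ and $(\epsilon\otimes\id)F=1$. The case $\bP_2=0$ is the same.

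The quantities $C_i,\sigma_i,\rho,\ell_i,\chi_i$ and the determinant in (\ref{G}) are $1+O(\bP^2)$. To first order, therefore, $\Lambda=(1,1+b(\bP_1))$ and
\[
O\Lambda w=\bigl(w_1-\tfrac12s\hat\bP_2w_2,\ w_2+\tfrac12s\hat\bP_1w_1\bigr).
\]
Also $\varphi=\frac12a(\bP_1,\bP_2)+O(\bP^3)$. Hence
\[
F=1-\xi\Bigl(\tfrac12a+\sum P_\mu\otimes b(e_\mu)+\tfrac12s\Bigr)+O(\xi^2),
\]
which proves (i).

If $r^*=-r$, then $b$, $s$ and $t$ are real and $a$ is imaginary. So $\Lambda$ and $A$ are real, $\varphi$ is imaginary, and the phase and the Gaussian are unitary. Differentiate the group law of the $L(\Lambda)$ along a real path from $1$ to $\Lambda$. Because of the determinant factor, this expresses $L(\Lambda)$ as an ordered exponential of elements $-\frac12\sum(f_jM_j+M_jf_j)$, with real functions $f_j(\bP)$ and real Lorentz generators $M_j$. These are anti-Hermitian, which proves (iii).
\end{proof}

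\section{Quantum deformations of Poincar\'e superalgebras}

\noindent{\it a) Coproducts and the $\kappa$-deformation.}
Identify $(S\oplus S^*)/\mathcal N$ with $S$ by $(\varepsilon,\theta)\mapsto\varepsilon-s\theta$. Then $k(p)$ acts on $S$ by $\varrho(p)=Z(p)\eta(p)$. Since $\varrho$ is a representation of $K$, (\ref{tri}) gives $Z_3\rho\eta_1=Z_1\eta_1Z_2$. Put $\tilde Q(\varepsilon)=Q(\sigma^{1/2}Z^{-1/2}\varepsilon)$. Evaluating (\ref{O}) on the diagonal we find, for every $r$ with $c=0$,
\begin{equation}\label{dQ}
\Delta_F\bP=\bP_1\oplus\bP_2,\qquad
\Delta_F\tilde Q(\varepsilon)=\tilde Q^{(1)}(\varepsilon)+\tilde Q^{(2)}\bigl(\varrho(\bP_1)^{-1}\varepsilon\bigr).
\end{equation}

For $\tau\in V$ let $r_\tau$ be given by
\[
a=0,\qquad b(p)=b_\tau(p)=\tfrac12m(\tau,p),\qquad s=\check\tau .
\]
Then $[p,q]_b=2(\tau\cdot p)q-2(\tau\cdot q)p$, and
\begin{gather*}
[b(p),b(q)]=(\tau\cdot p)\,m(\tau,q)-(\tau\cdot q)\,m(\tau,p)-\tau^2m(p,q),\\
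b(p)s+s\,b(p)^T=2(\tau\cdot p)\check\tau-2\tau^2\check p,\qquad s\hat ps=2(\tau\cdot p)\check\tau-\tau^2\check p .
\end{gather*}
By Lemma \ref{ybe}, $r_\tau$ is an $r$-matrix with $t=-\tau^2$. Its bosonic part defines the time-like, space-like or light-like $\kappa$-deformation, according to the type of $\tau$.

Here no series has to be inverted. The generator $\Pi(p)+b(p)$ acts on $(S\oplus S^*)/\mathcal N$ by $b(p)-s\hat p=-\tau\cdot p$, so $\varrho$ is a scalar. The element $\eta=\varrho Z^{-1}$ lies in $H$, which contains no nontrivial scalars near $1$. It is therefore the rotation in the plane of $\tau$ and $\bP$ that is proportional to $Z^{-1}$:
\begin{equation}\label{eta}
\eta=\varrho^{-1}(C-\sigma\check\bP\hat\tau),\qquad
\varrho^2=C^2-2C\sigma\,\tau\cdot\bP+\sigma^2\tau^2\bP^2 .
\end{equation}
Here $C=\cosh\sqrt{\tau^2\bP^2}$ and $\sigma=\sinh\sqrt{\tau^2\bP^2}/\sqrt{\tau^2\bP^2}$. With $\pi=\sigma\varrho^{-2}(C\bP-\sigma\bP^2\tau)$ one obtains
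\begin{equation}\label{kap}
\begin{gathered}
\{\tilde Q(\varepsilon),\tilde Q(\varepsilon')\}=\langle\hat\pi\varepsilon,\varepsilon'\rangle,\qquad \varrho^{-2}=1+2\tau\cdot\pi,\\
\Delta_F\tilde Q=\tilde Q\otimes1+\varrho^{-1}\otimes\tilde Q,\qquad
\Delta_F\pi=\pi\otimes1+\varrho^{-2}\otimes\pi .
\end{gathered}
\end{equation}

\begin{corollary}\label{kappa}
For every $\g$ and every $\tau$, formulas (\ref{F}) and (\ref{eta}) define a $\kappa$-Poincar\'e Hopf superalgebra with undeformed algebra structure and supertranslation sector (\ref{kap}). If $r$ is any $r$-matrix with $c=0$ and $t=-\tau^2$, then $F_rF_{r_\tau}^{-1}$ satisfies the strict cocycle equation in this Hopf superalgebra and twists it into the quantization of $r$.
\end{corollary}

\begin{proof}
Only the last assertion is left. The two twists satisfy (\ref{coc}) with the same $\Phi_t$, which cancels from their ratio.
\end{proof}

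\noindent{\it b) Subordinated $r$-matrices.}
To include terms with $c\neq0$ we adapt Tolstoy's notion of subordination \cite{T}. For an $r$-matrix $r'$ with $c=0$, let $\lo'\subset\lo$ and $V'\subset V$ consist of the Lorentz generators and the momenta that annihilate $r'$. Put $\mathfrak s(r')=\lo'\ltimes V'$.

\begin{proposition}\label{sub}
Define $y(p)$ by $k(p)=\exp(\Pi(y)+b(y))$. The formulas
\[
\psi(X)=X,\qquad \psi(v\cdot\bP)=\xi^{-1}\,v\cdot y(\xi\bP)
\]
define a bialgebra map $\psi:U(\mathfrak s(r'))[[\xi]]\to(U[[\xi]],\Delta_{F_{r'}})$. If $F''$ is a strict twist of $U(\mathfrak s(r'))$ with $r$-matrix $r''$, then $(\psi\otimes\psi)(F'')\,F_{r'}$ satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{main} for $r=r'+r''$.
\end{proposition}

\begin{proof}
The construction of $F_{r'}$ is Lorentz covariant. So for $X\in\lo'$ the twist commutes with $\Delta X$, and $y$ is $\lo'$-equivariant. Thus $X$ remains primitive and $\psi$ preserves brackets.

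The momentum $v\cdot\bP$ annihilates $r'$ exactly when $v\cdot[p,q]_b=0$ for all $p,q$. In that case $v\cdot y$ is an additive character of $K$, and it is primitive by (\ref{dQ}). Consequently $(\psi\otimes\psi)(F'')$ is a strict twist for $\Delta_{F_{r'}}$. Since $\psi$ is the inclusion modulo $\xi$, the first-order terms add.
\end{proof}

\noindent{\it c) Four dimensions.}
We now use the notation of \cite{BLT}. Thus $P_0,\dots,P_3$ are the Minkowski momenta, $P_\pm=P_0\pm P_3$, $h$ is the boost in the $03$-plane and $h'$ is the rotation in the $12$-plane. The commuting null rotations $e_+,e_+'$ annihilate $P_+$ and satisfy
\begin{gather*}
[h,e_+]=e_+,\quad[h,e'_+]=e'_+,\quad[h',e_+]=e'_+,\quad[h',e'_+]=-e_+,\\
[e_+,P_1]=-[e_+',P_2]=P_+,\qquad[e_+,P_2]=[e_+',P_1]=0 .
\end{gather*}
The tensors $b_{P_+}$ and $b_{P_2}$ are real multiples of $b_\tau$, with $\tau$ along $P_+$ and $P_2$. Note that $b_\tau$ is annihilated by the stabilizer of $\tau$ and by $\tau\cdot\bP$.

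Zakrzewski \cite{Z} proved that every real $r$-matrix of the $D=4$ Poincar\'e algebra with $c\ne0$ is, up to an automorphism, the sum of the two entries in one row of Table 1. The parameters are real, $\gamma\neq0$, and $t=0$ in rows 1--5.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}
\hline
&$r'-s$&$r''$\\
\hline
1&$\alpha P_+\wedge P_-+\tilde\alpha P_1\wedge P_2$&$\gamma\,h'\wedge h$\\
2&$\beta_1b_{P_+}$&$\gamma\,e_+'\wedge e_++\beta_2P_+\wedge h'$\\
3&$\beta_1b_{P_+}+\alpha P_+\wedge P_1$&$\gamma\,e_+'\wedge e_+$\\
4&$P_+\wedge(\alpha_1P_1+\alpha_2P_2)$&$\gamma(e_+'+\beta_1P_1)\wedge(e_+-\beta_1P_2)$\\
5&$0$&$\gamma(h\wedge e_+-h'\wedge e_+')+\gamma_1e_+'\wedge e_+$\\
6&$\beta_1b_{P_2}$&$(\gamma h+\beta_2P_2)\wedge e_+$\\
\hline
\end{tabular}\\[6pt]
{\bf Table 1.} Zakrzewski's solutions with $c\neq0$, split into two parts.
\end{center}

\begin{theorem}\label{four}
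Let $r$ be an $r$-matrix of the $D=4$, $N$-extended Poincar\'e superalgebra whose bosonic part is proportional to a real one. The part $s$ may be complex. Then $r$ is quantized by (\ref{F}) if $c=0$. If $c\neq0$, it is quantized, after an automorphism and a rescaling of $\xi$, by
\[
F=(\psi\otimes\psi)(F'')\,F_{r'},
\]
where $r=r'+r''$ is as in Table 1 and $F''$ is the product of at most three Abelian or Jordanian twists given below.
\end{theorem}

\begin{proof}
Let $c\neq0$. The automorphisms of the real Poincar\'e algebra are generated by inner ones, dilations and the space reflection. All of them extend to the complex superalgebra. So we may assume that $r=r'+r''$ as in Table 1.

In each row $[[r'',r'']]=0$. We show that the Lorentz generators and momenta occurring in $r''$ annihilate $r'$. It then follows that $[[r',r']]=[[r,r]]$, so $r'$ is an $r$-matrix with $c=0$, and Proposition \ref{sub} applies. The relations above show that these generators annihilate $r'-s$. Momenta annihilate $s$, and so does the support of $c$ by Lemma \ref{ybe}. The only remaining generator is $h'$ in row 2, which is treated below.

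1), 3), 4). The two factors of $r''$ commute, and $F''=\exp(-\frac\xi2r'')$.

2). If $\beta_2=0$, then $h'$ does not occur. Suppose $\beta_2\neq0$, and let $\tau$ and $p$ be the real null vectors corresponding to $P_+$ and $P_-$. By (\ref{R2}) with $t=0$, the subspace $\mathcal N$ is stable under
\[
\Pi(p)+b(p)=\bigl(\Pi(p)+\lambda\,m(\tau,p)\bigr)+\lambda'h',
\]
where $\lambda,\lambda'$ are real and $\lambda'\ne0$. The first summand is block triangular with a boost on the diagonal, so its eigenvalues are real. It commutes with $h'$, which is diagonalizable with imaginary eigenvalues. On a generalized eigenspace of the sum, $\lambda'h'$ therefore acts as $i$ times the imaginary part of the eigenvalue. Hence $h'$ is a polynomial in $\Pi(p)+b(p)$. It preserves $\mathcal N$, which means that it annihilates $s$. Since $h'$ and $P_+$ annihilate $e_+'\wedge e_+$, we can take
\[
F''=\exp\bigl(-\tfrac\xi2\beta_2P_+\wedge h'\bigr)\exp\bigl(-\tfrac\xi2\gamma\,e_+'\wedge e_+\bigr).
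\]

5). Put $x_\pm=\frac12(h\mp ih')$ and $y_\pm=\frac12(e_+\mp ie_+')$. These form two commuting pairs with $[x_\pm,y_\pm]=y_\pm$, and
\[
r''=2\gamma(x_+\wedge y_++x_-\wedge y_-)+2i\gamma_1\,y_+\wedge y_- .
\]
The elements $\vartheta_\pm=\log(1-2\xi\gamma y_\pm)$ are primitive after the two Jordanian twists. This leads to the twist of \cite{BLT06}, which in our conventions is
\[
F''=\exp\Bigl(-\frac{i\gamma_1}{4\gamma^2\xi}\,\vartheta_+\wedge\vartheta_-\Bigr)\exp(x_+\otimes\vartheta_+)\exp(x_-\otimes\vartheta_-).
\]

6). The element $x=h+(\beta_2/\gamma)P_2$ satisfies $[x,e_+]=e_+$. So $r''$ is Jordanian, and
\[
F''=\exp\bigl(x\otimes\log(1-\xi\gamma e_+)\bigr).\qedhere
\]
\end{proof}

{\it Remark.} Row 6 with $\beta_1\neq0$ is the non-triangular case left open in \cite{BLT}. Since $b_\tau(\tau)=0$, equation (\ref{R2}) for $r'$ gives $-s\hat\tau s=t\check\tau$ with $t\ne0$ and $\tau^2\neq0$. Thus $s$ must be invertible. The supercharge term printed in \cite{BLT}, a multiple of $(Q_1^++Q_1^-)\wedge(Q_2^+-Q_2^-)$, has rank two and has to be amended. A valid superextension, for any $N$, is obtained by taking $r'$ proportional to $r_\tau$ with $\tau$ along $P_2$. Its twist is given by (\ref{F}), (\ref{eta}) and case 6), with $\psi(\tau\cdot\bP)=-\xi^{-1}\log\varrho(\xi\bP)$.

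\section{Outlook}

We have quantized all $r$-matrices with $c=0$ in every dimension $D\ge4$, and all $r$-matrices with real bosonic part in $D=4$. For $D>4$ and $c\neq0$, Proposition \ref{sub} covers the subordinated solutions only. Central and brane charges, and odd deformation parameters, were not considered.

Each twist above provides an element $\mathcal R=F^{21}F^{-1}$ which satisfies $\mathcal R^{21}\mathcal R=1$ and intertwines $\Delta_F$ with the opposite coproduct. This is the structure used in \cite{YZ1} to define identical particles covariantly, and it is now available for $\kappa$-deformed supermultiplets. Our results are formal in $\xi$, although $\Lambda$, $O$ and $\varphi$ are analytic at small momenta. Their continuation to large momenta, and the associated star products on superspace, remain to be studied.

\begin{thebibliography}{99}\small
\bibitem{Z} S. Zakrzewski, {\it Poisson structures on the Poincar\'e group}, Commun. Math. Phys. {\bf185} (1997) 285; q-alg/9602001.
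\bibitem{T} V.N. Tolstoy, {\it Twisted quantum deformations of Lorentz and Poincar\'e algebras}, arXiv:0712.3962.
\bibitem{BLT} A. Borowiec, J. Lukierski, V.N. Tolstoy, {\it New twisted quantum deformations of $D=4$ super-Poincar\'e algebra}, arXiv:0803.4167.
\bibitem{BLT04} A. Borowiec, J. Lukierski, V.N. Tolstoy, {\it Jordanian quantum deformations of $D=4$ anti-de-Sitter and Poincar\'e superalgebras}, hep-th/0412131.
\bibitem{BLMT} A. Borowiec, J. Lukierski, M. Mozrzymas, V.N. Tolstoy, {\it $N=1/2$ deformations of chiral superspaces from new quantum Poincar\'e and Euclidean superalgebras}, arXiv:1112.1936.
\bibitem{BLT15} A. Borowiec, J. Lukierski, V.N. Tolstoy, {\it Real and pseudoreal forms of $D=4$ complex Euclidean (super)algebras and super-Poincar\'e/super-Euclidean $r$-matrices}, arXiv:1510.09125.
\bibitem{CvT} J. Cabello Gil, S.J. van Tongeren, {\it Gauge theory on Lorentzian twist-noncommutative superspace}, arXiv:2612.29540.
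\bibitem{LNS} J. Lukierski, A. Nowicki, J. Sobczyk, J. Phys. A {\bf26} (1993) L1109.
\bibitem{KLMS} P. Kosi\'nski, J. Lukierski, P. Ma\'slanka, J. Sobczyk, {\it $\kappa$-deformation of Poincar\'e superalgebra with classical Lorentz subalgebra and its graded bicrossproduct structure}, hep-th/9411115.
\bibitem{N} W. Nahm, {\it Supersymmetries and their representations}, Nucl. Phys. B {\bf135} (1978) 149.
\bibitem{EK} P. Etingof, D. Kazhdan, {\it Quantization of Lie bialgebras, I}, Selecta Math. {\bf2} (1996) 1.
\bibitem{G} N. Geer, {\it Etingof--Kazhdan quantization of Lie superbialgebras}, Adv. Math. {\bf207} (2006) 1.
\bibitem{EH} B. Enriquez, G. Halbout, {\it Quantization of coboundary Lie bialgebras}, Ann. of Math. {\bf171} (2010) 1267.
\bibitem{YZ1} C.A.S. Young, R. Zegers, {\it On $\kappa$-deformation and triangular quasibialgebra structure}, arXiv:0807.2745.
\bibitem{YZ2} C.A.S. Young, R. Zegers, {\it Triangular quasi-Hopf algebra structures on certain non-semisimple quantum groups}, arXiv:0812.3257.
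\bibitem{D} V.G. Drinfeld, {\it Quasi-Hopf algebras}, Leningrad Math. J. {\bf1} (1990) 1419.
\bibitem{BLP} A. Borowiec, J. Lukierski, A. Pacho\l, {\it Twisting and $\kappa$-Poincar\'e}, arXiv:1312.7807.
\bibitem{MR} S. Majid, H. Ruegg, {\it Bicrossproduct structure of $\kappa$-Poincar\'e group and non-commutative geometry}, Phys. Lett. B {\bf334} (1994) 348.
\bibitem{KG} J. Kowalski-Glikman, {\it De Sitter space as an arena for doubly special relativity}, Phys. Lett. B {\bf547} (2002) 291.
\bibitem{LV} G. Lion, M. Vergne, {\it The Weil Representation, Maslov Index and Theta Series}, Birkh\"auser, 1980.
\bibitem{Th} T. Thomas, {\it The Maslov index as a quadratic space}, math/0505561.
\bibitem{BLT06} A. Borowiec, J. Lukierski, V.N. Tolstoy, {\it Jordanian twist quantization of $D=4$ Lorentz and Poincar\'e algebras and $D=3$ contraction limit}, Eur. Phys. J. C {\bf48} (2006) 633.
\end{thebibliography}

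\end{document}
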